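\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\absip}[2]{|\langle#1,#2\rangle|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dimA}{\dim_{\rm A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\divg}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

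\title{The Critical Dimension for Geometric Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An image made of pointlike and curvelike structures can be split by minimizing the $\ell_1$ norm of the wavelet coefficients of one part plus that of the curvelet coefficients of the other. Existing guarantees concern finitely many points. We determine how large the set of points may be. If it is porous on lines and has Assouad dimension less than $3/2$, then $\ell_1$ minimization recovers both components up to smooth functions, whatever their orders and relative strength. The number $3/2$ cannot be increased. We also find the sharp range of exponents when the two norms are weighted and the curves have a fractal set of directions.

In particular $\ell_1$ minimization separates the wavefront sets, which answers a question of Kutyniok. Iterated soft thresholding succeeds under the same hypotheses. Cluster coherence, the usual tool, can fail as soon as the dimension exceeds $1/2$. We replace it by an $\ell_1$ uncertainty principle, which we derive from the Furstenberg set estimate of Ren and Wang.
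\end{abstract}

\keywords{$\ell_1$ Minimization. Thresholding. Curvelets. Radial Wavelets. Wavefront Set. Assouad Dimension. Furstenberg Sets}

\maketitle

\section{Introduction}

Images in astronomy and microscopy often superimpose features of different shape, such as clusters of galaxies and the filaments joining them. Morphological component analysis \cite{SED04,BSFMD07} takes such an image apart by offering it two frames, wavelets for the points and curvelets for the curves, and asking for a sparse combined representation. This is computed by $\ell_1$ minimization or by thresholding in the two frames in turn.

Donoho and Kutyniok \cite{DK13} gave a mathematical explanation. For finitely many point singularities and one curve, they proved that the relative error of $\ell_1$ minimization tends to zero at fine scales. Kutyniok \cite{Kut14} obtained the same for a single pass of thresholding, and showed that its outputs have the correct wavefront sets. She left the corresponding question for $\ell_1$ minimization open, and noted that iterated thresholding also seemed out of reach. Later work treats three dimensions \cite{GL15,GL19}, other frames \cite{DG21}, and several components with missing data \cite{Do22}. To our knowledge, all published guarantees for separating points from curves concern finitely many points and rest on a bound for cluster coherence.

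These results do not say where the method stops working. How large a set of points can it still tell apart from a curve? We show that, for sets which contain no approximate line segments, the answer is dimension $3/2$. Below this dimension the error is a smooth function. Above it, a Cantor measure can be assigned to the curve component, up to an integrable function, even though no curve is present.

\subsection{A Separation Problem with Infinitely Many Points}

We observe
\[
f=\cP+\cC,
\]
where $\cP$ and $\cC$ are unknown real distributions on $\bR^2$ of the following kinds.

\begin{definition}\label{def:point}
Let $E\subset\bR^2$ be compact and nonempty. A tempered distribution $\cP$ is {\em pointlike on $E$} if it is smooth off $E$ and, for some $m\ge0$ and all $n\ge0$,
\[
|\nabla^n\cP(x)|\lesssim_n(d^m+d^{-m})\,d^{-n},\qquad d=\dist(x,E)>0.
\]
\end{definition}

Every distribution supported in $E$ is pointlike on $E$. So is $\int|x-y|^{-3/2}d\mu(y)$ for a finite measure $\mu$ on $E$. For finite $E$ this includes the model of \cite{DK13,Kut14}.

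\begin{definition}\label{def:curve}
A distribution $\cC$ is {\em curvelike} if $\cC=\sum_ic_i\cC^i$ with $\sum_i|c_i|<\infty$, where the $\cC^i$ are supported in a common compact set and, for some $m\ge0$,
\[
\sup_i\norm{Z_i^n\cC^i}_{H^{-m-n/2}}<\infty,\qquad n=0,1,2,\dots.
\]
Here the $Z_i$ are unit vector fields on $\bR^2$ whose derivatives of each order are bounded uniformly in $i$. We say that $\cC$ has {\em directional dimension at most $t$} if, for $0<r<1$, the family $\{Z_i\}$ is covered by $O(r^{-t})$ balls of radius $r$ in the uniform norm.
\end{definition}

The main case is a finite sum, for which $t=0$. By a partition of unity, it includes the measure $\int\delta_{\Gamma(u)}du$ on a smooth regular closed curve $\Gamma$, functions with a jump across such a curve, conormal distributions of any order, and finite sums of these. The curves may cross each other and may pass through $E$.

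We measure $E$ in two ways. Its {\em Assouad dimension} $\dimA E$ is the infimum of all $s$ such that every set $E\cap B(x,r')$ is covered by $O((r'/r)^s)$ discs of radius $r$, uniformly in $x$ and $0<r<r'$. For Ahlfors regular sets this is the Hausdorff dimension. Following Cohen \cite{Coh23}, we call $E$ {\em porous on lines} if, for some $\nu>0$, every segment of any length $r$ contains a point at distance at least $\nu r$ from $E$.

Porosity on lines is automatic when $\dimA E<1$. It also holds for products of two regular Cantor sets, which have any dimension below $2$. A hypothesis of this kind is unavoidable: a smooth density on a segment is both pointlike on that segment and curvelike, so no method can classify it.

\subsection{The Two Frames}

We use the radial wavelets and curvelets of \cite{DK13,Kut14}, normalized to be Parseval frames; compare \cite{CD05}. Let $W$ and $V$ be smooth real functions, supported in $[1/2,2]$ and $[-1,1]$, with
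\[
\sum_{j\in\bZ}W^2(2^{-j}r)=1\quad(r>0),\qquad\sum_{\ell\in\bZ}V^2(u-\ell)=1.
\]
Angles are taken modulo $\pi$. We write $\omega$ for the polar angle of $\xi$, $e_\theta=(\cos\theta,\sin\theta)$, and $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. For $j\ge2$ let $n_j=2^{\lfloor j/2\rfloor}$. The wavelets $\psi_\lambda$, $\lambda\in\Lambda_j$, and the curvelets $\gamma_\eta$, $\eta\in\Delta_j$, are given by
\begin{align*}
\hat\psi_\lambda(\xi)&=2^{-j}\,W(2^{-j}|\xi|)\,e^{-ib_\lambda\cdot\xi},\\
\hat\gamma_\eta(\xi)&=2^{-j}(n_j/2)^{1/2}\,W(2^{-j}|\xi|)\,V\big(n_j(\omega-\theta_\eta)/\pi\big)\,e^{-ib_\eta\cdot\xi}.
\end{align*}
Here $b_\lambda$ runs over $2^{-j}\bZ^2$, the orientation $\theta_\eta$ runs over the $n_j$ multiples of $\pi/n_j$, and $b_\eta$ runs over $2^{-j}(\bZ e_\eta+\frac{n_j}2\bZ e_\eta^\perp)$, where $e_\eta=e_{\theta_\eta}$. After adding coarse scale elements with spectrum in $|\xi|\le4$, each system is a Parseval frame for $L^2(\bR^2)$. We denote the synthesis operators by $\Phi_1$ (wavelets) and $\Phi_2$ (curvelets), so that $\Phi_i\Phi_i^T$ is the identity.

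Let $\hat F_j(\xi)=W(2^{-j}|\xi|)$. For $j\ge3$ we put $f_j=F_j\star f$, and likewise $\cP_j=F_j\star\cP$ and $\cC_j=F_j\star\cC$.

\subsection{Separation via $\ell_1$ Minimization}

Fix $0<\sigma<1$ and let $w_j=2^{j(1/4-\sigma/2)}$. At scale $j$, let $(P_j^\star,C_j^\star)$ be any solution in $L^2\times L^2$ of
\[
(\mbox{\sc Sep}_\sigma)\qquad\min\ \norm{\Phi_1^TS_1}_1+w_j\norm{\Phi_2^TS_2}_1\quad\mbox{subject to}\quad S_1+S_2=f_j.
\]
For $\sigma=1/2$ we have $w_j=1$, and this is the problem {\sc (Sep)} of \cite{DK13}. It uses no information about $E$ or the curves. The reconstructed components are
\begin{equation}\label{eq:recon}
\tilde P=\sum_{j\ge3}F_j\star P_j^\star,\qquad\tilde C=\sum_{j\ge3}F_j\star C_j^\star.
\end{equation}

\begin{theorem}{\sc Separation up to Smooth Functions.}\label{theo:main}
Let $E$ be porous on lines, let $\cP$ be pointlike on $E$, and let $\cC$ be curvelike of directional dimension at most $t$. If
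\[
t<\sigma<2-\dimA E,
\]
then for every $N$
\begin{equation}\label{eq:rapid}
\norm{P_j^\star-\cP_j}_2+\norm{C_j^\star-\cC_j}_2=O(2^{-jN}),\qquad j\to\infty.
\end{equation}
Consequently $\tilde P-\cP$ and $\tilde C-\cC$ belong to $C^\infty(\bR^2)$, and
\[
WF(\tilde P)=WF(\cP),\qquad WF(\tilde C)=WF(\cC).
\]
\end{theorem}

Neither bound on $\sigma$ can be moved.

\begin{theorem}{\sc Failure beyond the Critical Dimensions.}\label{theo:sharp}
Let $0<\sigma<1$. In each of the following cases, every choice of minimizers satisfies
\begin{equation}\label{eq:fail}
\norm{P_j^\star-\cP_j}_2\ge(1-o(1))\norm{f_j}_2\to\infty
\end{equation}
along a sequence of scales.
\begin{itemize}
\item[(i)] Given $s>2-\sigma$: $\cC=0$, and $\cP$ is a suitable singular probability measure whose support $E$ is porous on lines and has $\dimA E<s$. In this case moreover $\tilde P\in L^1(\bR^2)$, and the singular support of $\tilde C$ contains $E$.
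\item[(ii)] Given $t>\sigma$: $\cP=0$, and $\cC$ is a suitable curvelike distribution of directional dimension at most $t$.
\end{itemize}
\end{theorem}

\begin{corollary}{\sc The Critical Dimension.}
Unweighted $\ell_1$ minimization separates singularities along finitely many smooth closed curves from every distribution that is pointlike on $E$, up to smooth functions, whenever $E$ is porous on lines and $\dimA E<3/2$. This is false with any larger number in place of $3/2$.
\end{corollary}

A heavier weight on the curvelets admits larger point sets at the expense of fewer directions. For the class with $\dimA E\le s$ and directional dimension at most $t<1$, the two theorems show that some $\sigma$ works if $s+t<2$, and none works if $s+t>2$.

\subsection{Separation via Iterated Thresholding}

In practice one alternates between the frames many times while lowering the threshold. Let $\soft_\tau(y)=\operatorname{sign}(y)(|y|-\tau)_+$, applied to each coefficient. Figure \ref{fig:alg} gives a schedule which does not depend on the image.

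\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{5.3in}
\vspace*{0.2cm}
{\sc \underline{Alternating Soft Thresholding}}

\medskip
{\bf Parameters:} the subband $f_j$ and the weight $w_j$.

\medskip
{\bf Algorithm:} Set $C^{(0)}=0$. For $n=1,\dots,2j^22^{5j}$:
\begin{itemize}
\item[1)] $\tau_n=2^{j^2}(1-2^{-5j})^n$,
\item[2)] $P^{(n)}=\Phi_1\soft_{\tau_n}\Phi_1^T(f_j-C^{(n-1)})$,
\item[3)] $C^{(n)}=\Phi_2\soft_{w_j\tau_n}\Phi_2^T(f_j-P^{(n)})$.
\end{itemize}

\medskip
{\bf Output:} the last pair $(P^{(n)},C^{(n)})$.
\vspace*{0.2cm}
\end{minipage}}
\caption{Iterated thresholding at scale $j$.}\label{fig:alg}
\end{figure}

\begin{theorem}{\sc Separation by Iterated Thresholding.}\label{theo:thresh}
Theorem \ref{theo:main} remains true if $(P_j^\star,C_j^\star)$ is the output of the algorithm in Figure \ref{fig:alg}.
\end{theorem}

\subsection{Sources and Scope}

The one deep result we use is the discretized Furstenberg set estimate of Ren and Wang \cite{RW23}, which builds on work of Orponen and Shmerkin \cite{OS23}. Wang and Wu \cite{WW24} have applied it to wave packets in restriction theory. Lines which meet a fractal too often are studied in \cite{DOW23,Orp24}, and counting their intersections scale by scale is familiar from Orponen's work on regular sets. Our distinction between spread and concentrated sets of directions is in the spirit of Bourgain and Guth \cite{BG11}. The fractal uncertainty principles of \cite{BD18,Coh23} are $L^2$ statements about two porous sets. The inequality needed here is an $\ell_1$ statement with no hypothesis on the location of the curvelet coefficients.

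The passage from such an inequality to a recovery bound is that of \cite{DK13}, with roots in \cite{DS89}. The example in Theorem \ref{theo:sharp}\,(i) is a self-similar version of the Dirac comb of \cite{DS89}. Sharp thresholds for convex separation were known for randomly rotated dictionaries \cite{MT14}.

Our thresholds are worst case statements over the class of sets, and we do not decide the boundary cases. Sharpness is proved for $\ell_1$ minimization only. The number of passes in Figure \ref{fig:alg} is polynomial in $2^j$ and has not been optimized.

\section{Phase Space Viewpoint}\label{sec:phase}

From now on $j$ is large, $R=2^j$, and $w=w_j=R^{1/4-\sigma/2}$. Implied constants do not depend on $j$, and $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$. We write $\Lambda_j^\pm$ and $\Delta_j^\pm$ for the indices of scales $j-1,j,j+1$. Frame elements whose scales differ by more than one are orthogonal.

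\subsection{Wave Packets of Intermediate Length}

A wavelet has aspect ratio $1$ and a curvelet has aspect ratio about $R^{1/2}$. We shall need all ratios in between.

\begin{lemma}\label{lemm:kernel}
Let $r\ge1$. Let $g$ be supported where $1/4\le|\xi|\le4$ and $|\omega-\theta|\lesssim1/r$, and let $|\partial_{|\xi|}^k\partial_\omega^ng|\lesssim_{k,n}r^n$. Then for every $N$
\[
\Big|\int g(\xi)e^{iz\cdot\xi}d\xi\Big|\lesssim_Nr^{-1}\big(1+|z\cdot e_\theta|+|z\cdot e_\theta^\perp|/r\big)^{-N}.
\]
\end{lemma}

\begin{proof}
Substitute $\xi=\zeta_1e_\theta+r^{-1}\zeta_2e_\theta^\perp$. As a function of $\zeta$, $g$ has bounded support and bounded derivatives, uniformly in $r$. Now integrate by parts.
\end{proof}

In particular, for $\eta\in\Delta_j^\pm$ and $z=b_\eta-b_\lambda$,
\begin{equation}\label{eq:cross}
\absip{\gamma_\eta}{\psi_\lambda}\lesssim_NR^{-1/4}\big(1+R|z\cdot e_\eta|+R^{1/2}|z\cdot e_\eta^\perp|\big)^{-N}.
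\end{equation}

\subsection{The Two Clusters}

For a parameter $0<\eps\le1/4$, to be fixed later, set
\begin{align*}
\cS_1&=\{\lambda\in\Lambda_j^\pm:\ \dist(b_\lambda,E)\le R^{\eps-1}\},\\
\cS_2&=\{\eta\in\Delta_j^\pm:\ |b_\eta|\le R^\eps,\ |Z_i(b_\eta)\cdot e_\eta|\le R^{\eps-1/2}\mbox{ for some }i\}.
\end{align*}
Then $|\cS_1|\lesssim R^2$ and $|\cS_2|\lesssim R^{2+2\eps}$. The following lemma, proved in Section \ref{sec:prooftails}, says that the other coefficients are negligible.

\begin{lemma}\label{lemm:tails}
The functions $\cP_j$ and $\cC_j$ lie in $L^2$, $\norm{\cC_j}_2\lesssim R^m$, and
\[
\delta_j:=\norm{1_{\cS_1^c}\Phi_1^T\cP_j}_1+w\norm{1_{\cS_2^c}\Phi_2^T\cC_j}_1=O(R^{-\infty}).
\]
\end{lemma}

The curvelet cluster has small cluster coherence.

\begin{lemma}\label{lemm:coh}
For every $\lambda$ we have $w\sum_{\eta\in\cS_2}\absip{\gamma_\eta}{\psi_\lambda}\lesssim R^{(t-\sigma)/2+\eps}$.
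\end{lemma}

\begin{proof}
By \eqref{eq:cross}, the terms with $|b_\eta-b_\lambda|>R^{\eps-1/2}$ contribute $O(R^{-\infty})$. For each remaining term, $|Z_i(b_\lambda)\cdot e_\eta|\lesssim R^{\eps-1/2}$ for some $i$. The vectors $Z_i(b_\lambda)$ lie in $O(R^{t/2})$ discs of radius $R^{-1/2}$, so only $O(R^{t/2+\eps})$ orientations occur. By \eqref{eq:cross} again, each orientation contributes $O(wR^{-1/4})=O(R^{-\sigma/2})$.
\end{proof}

\subsection{Road Map to the Exponent $3/2$}

Take $w=1$. The cluster coherence of $\cS_1$ is $\sup_\eta\sum_{\lambda\in\cS_1}\absip{\gamma_\eta}{\psi_\lambda}$. For finite $E$ it is $O(R^{2\eps-1/4})$, and the two lemmas above already give Theorem \ref{theo:main} by \cite[Prop.~2.1]{DK13}. If $E$ is a regular Cantor set of dimension $d$ on a line, a curvelet along that line meets about $R^{d/2}$ wavelets of the cluster. The cluster coherence is then unbounded once $d>1/2$.

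On the other hand, if $E$ is regular of dimension $d\ge1$, an average curvelet near $E$ meets only about $R^{(d-1)/2}$ of these wavelets. This is less than $R^{1/4}$ exactly when $d<3/2$. The task is therefore to show that the exceptional curvelets do no harm.

We cut each wavelet of the cluster into angular pieces. The piece containing the ordinary directions is expanded in curvelets. The exceptional directions are covered by arcs, and the pieces belonging to these arcs are expanded back in wavelets. Section \ref{sec:geometry} chooses the arcs so that the latter pieces have small total overlap at every point of the plane. Section \ref{sec:UP} carries out the decomposition.

\section{Geometry of the Exceptional Directions}\label{sec:geometry}

A {\em unit square} is a set $p+[0,1)^2$ with $p\in\bZ^2$, and we identify it with $p$. All side lengths of dyadic squares below are powers of two and at least $1$. A {\em dyadic arc} is an interval $I=\pi2^{-n}[\ell,\ell+1)\subseteq[0,\pi)$. We write $|I|=2^{-n}$ for its length and $\theta_I$ for its left endpoint. A line or segment has {\em normal} $\theta$ if it is perpendicular to $e_\theta$. A family of arcs {\em covers} $\theta$ if one of them contains $\theta$.

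Fix $1\le s<2$, $a>0$, and $A\ge1$. We consider finite sets $X$ of unit squares with the following properties.
\begin{itemize}
\item[(A)] For $r\le r'$, each dyadic square of side $r'$ contains at most $A(r'/r)^s$ dyadic squares of side $r$ which contain a member of $X$.
\item[(L)] Each segment of length $r\ge1$ meets at most $Ar^{1-a}$ members of $X$.
\end{itemize}
Constants in this section may depend on $A$ and on the exponents, but not on the sets of squares.

\begin{lemma}\label{lemm:AL}
Let $E$ be porous on lines and $s>\dimA E$. The sets $X_j$ of unit squares meeting $2^jE$ satisfy {\rm (A)} and {\rm (L)}, with $a$ and $A$ independent of $j$.
\end{lemma}

\begin{proof}
Property (A) follows from the definition of $\dimA E$. For (L), let $N(r)$ be the largest number of members of $X_j$ met by a segment of length $r$. Cut a segment of length $r\ge2/\nu$ into $L\ge\max\{2,4/\nu\}$ equal parts, with $L$ fixed. One part has distance at least $3\nu r/4>\sqrt2$ from $2^jE$, and so meets no member of $X_j$. Hence $N(r)\le(L-1)N(r/L)$. Iteration gives (L) with $1-a=\log(L-1)/\log L$.
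\end{proof}

\subsection{The Incidence Estimate}

Let $M$ be a power of two. A {\em tube} is a pair $T=(I,k)$ with $|I|=1/M$ and $k\in\bZ$. We regard it as the set of lines $\{x:x\cdot e_\theta=u\}$ with $\theta\in I$ and $k\le u<k+1$. It is {\em incident} to a unit square if one of its lines meets that square. A unit square in $[0,2M)^2$ is incident to $O(1)$ tubes with a given arc.

A nonempty set $\cT$ of tubes is {\em $(\alpha,K)$-spread} if, for every dyadic arc $J$ with $|J|\ge1/M$, at most $K|J|^\alpha|\cT|$ of its members have their arc in $J$.

\begin{theorem}[{\cite[Thm.~4.1]{RW23}}]\label{theo:RW}
Let $0<\alpha\le1$ and $\beta>0$. There is $\eps_0>0$ such that the following holds for large $M$. Let $Y$ be a nonempty set of unit squares in $[0,2M)^2$ with at most $M^{\eps_0}(r/M)^s|Y|$ members in each dyadic square of side $r$. For $p\in Y$ let $\cT(p)$ be an $(\alpha,M^{\eps_0})$-spread set of tubes incident to $p$, with $|\cT(p)|\asymp D$ for a common number $D$. Then
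\[
\Big|\bigcup_{p\in Y}\cT(p)\Big|\ge M^{\min\{s,\,(s+\alpha)/2,\,1\}-\beta}\,D.
\]
\end{theorem}

In \cite{RW23} the picture is rescaled to the unit square, and lines are described by a slope in $[-1,1]$ and an intercept. We reach this range of slopes by keeping half of the squares and half of their tubes, and exchanging the coordinates if necessary. A tube of either kind is then covered by $O(1)$ tubes of the other kind, so the two formulations differ only by constant factors.

Call a set $Y$ of unit squares in $[0,M)^2$ a {\em Katz--Tao set} if each dyadic square of side $r$ contains at most $Ar^s$ of its members. In the next three lemmas we assume
\begin{equation}\label{eq:kappa}
0<\alpha\le1,\qquad\kappa>\max\Big\{\frac{s-\alpha}2,\ s-1\Big\}.
\end{equation}
The first is deduced from Theorem \ref{theo:RW} in Section \ref{sec:proofKT}, by the standard device of random translation.

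\begin{lemma}\label{lemm:KT}
There is $\eps_1>0$ such that the following holds for large $M$. If $Y$ is a Katz--Tao set and each $p\in Y$ has an $(\alpha,M^{\eps_1})$-spread set $\cT(p)$ of incident tubes, then
\[
\sum_{p\in Y}|\cT(p)|\le M^\kappa\Big|\bigcup_{p\in Y}\cT(p)\Big|.
\]
\end{lemma}

\subsection{Removing Heavy Lines}

Lemma \ref{lemm:KT} bounds the number of squares on an average tube. We turn it into a bound for every line, at the cost of discarding a small set of directions at each square.

\begin{lemma}\label{lemm:peel}
There is $\eps_2>0$ such that, for large $M$ and every Katz--Tao set $Y$, one can choose families $\cB(p)$, $p\in Y$, of dyadic arcs of length at least $1/M$ with the following properties:
\begin{itemize}
\item[(i)] $\sum_{I\in\cB(p)}|I|^\alpha\le M^{-\eps_2}$ for each $p$;
\item[(ii)] each line with normal $\theta$ meets at most $M^\kappa$ squares $p\in Y$ for which $\cB(p)$ does not cover $\theta$.
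\end{itemize}
\end{lemma}

\begin{proof}
Choose $\kappa'<\kappa$ still satisfying \eqref{eq:kappa}, and take $\eps_1$ from Lemma \ref{lemm:KT} for $\kappa'$. Call a family of dyadic arcs of length at least $1/M$ {\em small} if $\sum|I|^\alpha\le M^{-\eps_1/2}$. Start with the incidence graph between $Y$ and all tubes, and with all $\cB(p)$ empty. Perform the following operations for as long as possible.
\begin{itemize}
\item[(a)] If a tube has between $1$ and $M^\kappa$ remaining edges, delete them.
\item[(b)] If $p$ has remaining edges, and a small family contains the arcs of at least half of its remaining tubes, delete those edges and add the family to $\cB(p)$.
\end{itemize}

We claim that no edge survives. Suppose otherwise. Every surviving tube has more than $M^\kappa$ edges. Let $p$ be a surviving square and $\cT_0(p)$ the set of its remaining tubes. Consider the maximal dyadic arcs $J$ which contain the arcs of more than $M^{\eps_1/2}|J|^\alpha|\cT_0(p)|$ of these tubes. They are disjoint, and hence form a small family. Since (b) does not apply, they account for less than half of $\cT_0(p)$. The other tubes form an $(\alpha,2M^{\eps_1/2})$-spread set $\cT(p)$. By Lemma \ref{lemm:KT}, the number of surviving edges is at most $2M^{\kappa'}$ times the number of surviving tubes. This is a contradiction for large $M$.

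Each square starts with $O(M)$ edges, so it undergoes (b) only $O(\log M)$ times. This gives (i) with $\eps_2=\eps_1/4$. For (ii), let $T$ be the tube containing the line. If the line meets $p$ and $\cB(p)$ does not cover $\theta$, then the edge $(p,T)$ was deleted by (a). This operation was applied to $T$ at most once.
\end{proof}

The discarded arcs depend on $p$, and the corresponding tubes could all pass through one point. To prevent this we make the arcs locally constant. This is where (A) is used at all scales.

\begin{lemma}\label{lemm:local}
There is $c>0$ such that the following holds for every $X$ satisfying {\rm (A)} and every large $\rho$. There are a power of two $M\le\rho$ and, for each dyadic square $Q$ of side $M$, a family $\cB(Q)$ of dyadic arcs of length at least $1/M$, such that
\begin{itemize}
\item[(i)] $\sum_{I\in\cB(Q)}|I|^\alpha\le\rho^{-c}$ for each $Q$;
\item[(ii)] each segment of length $\rho$ with normal $\theta$ meets at most $\rho^\kappa$ squares $p\in X$ for which $\cB(Q_p)$ does not cover $\theta$. Here $Q_p$ is the dyadic square of side $M$ containing $p$.
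\end{itemize}
\end{lemma}

\begin{proof}
Choose $\kappa'<\kappa$ satisfying \eqref{eq:kappa}, and an integer $n\ge2$ with $\kappa'+1/n<\kappa$. Let $M$ be the least power of two with $M^n\ge\rho$. A {\em cell of level $l$} is a dyadic square of side $M^l$ containing a member of $X$.

By (A), the cells of level $l$ inside a cell of level $l+1$ form a Katz--Tao set after rescaling. For $1\le l\le n-1$, Lemma \ref{lemm:peel} with exponent $\kappa'$ therefore assigns a family of arcs to each cell of level $l$. For a cell $Q$ of level $1$, let $\cB(Q)$ be the union of the families of the $n-1$ cells of levels $1,\dots,n-1$ which contain $Q$. For other $Q$ let it be empty. The sum in (i) is at most $nM^{-\eps_2}$, so (i) holds with $c=\eps_2/(2n)$.

The segment in (ii) meets at most four cells of level $n$. In each cell of level $l+1\ge2$, at most $M^{\kappa'}$ cells of level $l$ contain a square that is being counted. In a cell of level $1$ the segment meets at most $2M$ unit squares. The total is at most $8M^{1+(n-1)\kappa'}\lesssim\rho^{\kappa'+1/n}$, which gives (ii) for large $\rho$.
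\end{proof}

\subsection{Covering with Small Overlap}

To a dyadic arc $I$ we attach the weight
\[
\Omega_I(z)=|I|\,\big(1+|z\cdot e_{\theta_I}|+|I|\,|z\cdot e_{\theta_I}^\perp|\big)^{-10}.
\]
It is the bound in Lemma \ref{lemm:kernel} for a wave packet with angular support near $I$. The next proposition is the main geometric step.

\begin{proposition}\label{prop:cover}
Let $0<\alpha<2-s$. There is $c>0$ such that the following holds for every $X$ satisfying {\rm (A)} and {\rm (L)} and every large power of two $\rho$. There are families $\cG(p)$, $p\in X$, of dyadic arcs of length at least $1/\rho$ such that
\begin{itemize}
\item[(i)] $\sum_{p\in X}\sum_{I\in\cG(p)}\Omega_I(p-y)\le\rho^{-c}$ for every $y\in\bR^2$;
\item[(ii)] each segment of length $\rho$ with normal $\theta$ meets at most $\rho^{1-\alpha}$ squares $p\in X$ for which $\cG(p)$ does not cover $\theta$.
\end{itemize}
\end{proposition}

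We shall twice use the following consequence of (ii). If $|I|=1/\rho$, and $Y\subseteq X$ consists of squares $p$ for which $\cG(p)$ does not cover $\theta_I$, then
\begin{equation}\label{eq:sum}
\sum_{p\in Y}\Omega_I(p-y)\lesssim|I|^\alpha\,\big(1+|I|\dist(y,Y)\big)^{-7}.
\end{equation}
To see this, tile the plane by $1\times\rho$ rectangles whose long sides have normal $\theta_I$. The squares with corner in one rectangle all meet one of $O(1)$ segments of length $\rho$ with this normal. So each rectangle contains $O(\rho^{1-\alpha})$ points of $Y$. Three powers of the decay of $\Omega_I$ suffice to sum over the rectangles, and the other seven give the last factor.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Call $\alpha\in(0,2-s)$ {\em admissible} if the assertion holds for it. Exponents smaller than an admissible one are admissible. By (L), all $\alpha<a$ in this range are admissible, with empty families. Let $\alpha_*>0$ be the supremum of the admissible exponents, and suppose that $\alpha_*<2-s$. Then $(s-\alpha_*)/2<1-\alpha_*$. We can therefore choose an admissible $\alpha'$ and an $\alpha\in(\alpha_*,2-s)$ with
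\[
1-\alpha>\max\Big\{\frac{s-\alpha'}2,\ s-1\Big\}.
\]
We show that $\alpha$ is admissible, which is a contradiction.

Apply Lemma \ref{lemm:local} with exponents $\alpha'$ and $\kappa=1-\alpha$. It gives $M\le\rho$ and families $\cB(Q)$ with
\begin{equation}\label{eq:content}
\sum_{I\in\cB(Q)}|I|^{\alpha'}\le\rho^{-c_1}.
\end{equation}
Since $\alpha'\le1$, every arc in these families has length $1/r$ with $\rho^{c_1}\le r\le M$. For each power of two $r$ in this range, let $\cG_r(p)$ be the families provided by the admissibility of $\alpha'$ at scale $r$. They satisfy (i) with a bound $r^{-c_2}$. Define
\[
\cG'(p)=\{I\in\cB(Q_p):\ \cG_{1/|I|}(p)\mbox{ does not cover }\theta_I\},\qquad
\cG(p)=\cG'(p)\cup\bigcup_r\cG_r(p).
\]

If $|I|=1/r$ and $\cG_r(p)$ covers $\theta_I$, then it covers all of $I$, because its arcs are dyadic and no shorter than $I$. Thus $\cG(p)$ covers every direction covered by $\cB(Q_p)$, and (ii) follows from Lemma \ref{lemm:local}.

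In (i), the families $\cG_r(p)$ contribute at most $\sum_rr^{-c_2}\lesssim\rho^{-c_1c_2}$. Now fix $Q$ and $I\in\cB(Q)$. We apply \eqref{eq:sum} at scale $r=1/|I|\le M$, with exponent $\alpha'$, and obtain
\[
\sum_{p:\ Q_p=Q,\ I\in\cG'(p)}\Omega_I(p-y)\lesssim|I|^{\alpha'}\big(1+\dist(y,Q)/M\big)^{-7}.
\]
Sum over $I\in\cB(Q)$ using \eqref{eq:content}, and then over $Q$. The families $\cG'(p)$ contribute $O(\rho^{-c_1})$. Hence (i) holds for any $c<\min\{c_1,c_1c_2\}$ and large $\rho$.
\end{proof}

\section{An Uncertainty Principle for the Wavelet Cluster}\label{sec:UP}

The next result says that a function whose wavelet coefficients concentrate near $E$ must have curvelet coefficients of large $\ell_1$ norm.

\begin{theorem}{\sc $\ell_1$ Uncertainty Principle.}\label{theo:UP}
Let $E$ be porous on lines and $0<\sigma<\min\{1,2-\dimA E\}$. There is $c>0$, independent of $\eps$, with the following property. For large $j$ there are nonnegative numbers $u_\lambda,v_\eta$, each of size $O(R^{2\eps-c})$ and with total sum $O(R^3)$, such that for all $h\in L^2(\bR^2)$
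\[
\norm{1_{\cS_1}\Phi_1^Th}_1\le\sum_\lambda u_\lambda\absip h{\psi_\lambda}+w\sum_\eta v_\eta\absip h{\gamma_\eta}.
\]
\end{theorem}

\begin{proof}
The set $\cS_1$ is covered by $O(R^{2\eps})$ sets of the form $\{\lambda\in\Lambda_{j'}:2^{j'}b_\lambda\in X_{j'}+k\}$, with $|j'-j|\le1$ and $k\in\bZ^2$. It suffices to treat one of them, with numbers of size $O(R^{-c})$ and sum $O(R^{5/2})$. Since $w_{j'}\asymp w_j$ and the conclusions of Proposition \ref{prop:cover} are translation invariant, we may take $j'=j$ and $k=0$.

Choose $s>\max\{1,\dimA E\}$ and $\alpha$ with $\sigma<\alpha<2-s$. By Lemma \ref{lemm:AL}, Proposition \ref{prop:cover} applies to $X=X_j$ with $\rho=n_j\asymp R^{1/2}$. For $p\in X$, let $\psi_p$ be the wavelet of scale $j$ at $p/R$.

\smallskip
{\em Step 1: cutting the wavelets.} For each dyadic arc $I$ choose a smooth function $0\le\chi_I\le1$ on $\bR/\pi\bZ$ which equals $1$ on $I$, is supported in the concentric triple of $I$, and has $|\chi_I^{(n)}|\lesssim_n|I|^{-n}$. List $\cG(p)$ as $I_1,I_2,\dots$ in order of nonincreasing length, and put
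\[
m_{p,I_i}=\chi_{I_i}\prod_{l<i}(1-\chi_{I_l}),\qquad m_p=\prod_l(1-\chi_{I_l}).
\]
These functions sum to $1$, and $m_p$ vanishes on every arc of $\cG(p)$. Any angle lies in the support of $O(1)$ functions $\chi_I$ of each length. The Leibniz rule and a geometric sum therefore give
\[
|m_{p,I}^{(n)}|\lesssim_n|I|^{-n},\qquad|m_p^{(n)}|\lesssim_n\rho^n.
\]
Multiplying $\hat\psi_p$ by $m_{p,I}(\omega)$ and by $m_p(\omega)$, we obtain a decomposition
\[
\psi_p=\sum_{I\in\cG(p)}\psi_{p,I}+\psi_p^\flat.
\]
We expand $\ip h{\psi_{p,I}}$ in wavelets and $\ip h{\psi_p^\flat}$ in curvelets. This gives the desired inequality with
\[
u_\lambda=\sum_{p\in X}\sum_{I\in\cG(p)}\absip{\psi_\lambda}{\psi_{p,I}},\qquad
v_\eta=w^{-1}\sum_{p\in X}\absip{\gamma_\eta}{\psi_p^\flat}.
\]
These numbers vanish unless $\lambda\in\Lambda_j^\pm$, respectively $\eta\in\Delta_j^\pm$.

\smallskip
{\em Step 2: the exceptional directions.} By Lemma \ref{lemm:kernel}, $\absip{\psi_\lambda}{\psi_{p,I}}\lesssim\Omega_I(p-Rb_\lambda)$. Part (i) of Proposition \ref{prop:cover} thus bounds $u_\lambda$ by a negative power of $R$. Moreover $\sum_{\lambda\in\Lambda_j^\pm}\Omega_I(p-Rb_\lambda)\lesssim1$, and there are $O(R^2\rho)$ pairs $(p,I)$. Hence $\sum_\lambda u_\lambda\lesssim R^{5/2}$.

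\smallskip
{\em Step 3: the ordinary directions.} Fix $\eta$. The angular support of $\hat\gamma_\eta$ meets $O(1)$ dyadic arcs $I$ of length $1/\rho$. For each of them, Lemma \ref{lemm:kernel} gives
\begin{equation}\label{eq:flat}
\absip{\gamma_\eta}{\psi_p^\flat}\lesssim\rho^{1/2}\,\Omega_I(p-Rb_\eta).
\end{equation}
If $\cG(p)$ covers $\theta_I$ for all these $I$, it covers the arcs themselves, and the inner product is zero. Applying \eqref{eq:sum} to each $I$, we get
\[
v_\eta\lesssim w^{-1}\rho^{1/2-\alpha}\asymp R^{-(\alpha-\sigma)/2}.
\]
Finally, for fixed $p$ the sum of \eqref{eq:flat} over the curvelets of one orientation is $O(\rho^{-1/2})$. There are $O(\rho)$ orientations, so $\sum_\eta v_\eta\lesssim w^{-1}R^2\rho^{1/2}\lesssim R^{5/2}$.
\end{proof}

\begin{corollary}\label{coro:joint}
Under the hypotheses of Theorem \ref{theo:main}, fix $\eps>0$ small enough. For large $j$ there are numbers $0\le u_\lambda,v_\eta\le1/28$ with total sum $O(R^3)$ such that for all $h\in L^2(\bR^2)$
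\begin{equation}\label{eq:joint}
\norm{1_{\cS_1}\Phi_1^Th}_1+w\norm{1_{\cS_2}\Phi_2^Th}_1\le\sum_\lambda u_\lambda\absip h{\psi_\lambda}+w\sum_\eta v_\eta\absip h{\gamma_\eta}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:UP} to the first term. In the second term, expand each $\ip h{\gamma_\eta}$ in wavelets. This adds $w\sum_{\eta\in\cS_2}\absip{\gamma_\eta}{\psi_\lambda}$ to $u_\lambda$. By \eqref{eq:cross}, the additions have sum $O(w|\cS_2|R^{1/4})=O(R^3)$. If $\eps<\min\{c/2,(\sigma-t)/2\}$, then Theorem \ref{theo:UP} and Lemma \ref{lemm:coh} show that all the numbers tend to zero uniformly.
\end{proof}

\section{Separation of the Components and of their Wavefront Sets}\label{sec:separation}

\subsection{Proof of Theorem \ref{theo:main}}

By Lemma \ref{lemm:tails}, the pair $(\cP_j,\cC_j)$ is feasible for $(\mbox{\sc Sep}_\sigma)$ and has finite cost. The cost controls the $L^2$ norms and is weakly lower semicontinuous, so minimizers exist. Put
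\[
h=P_j^\star-\cP_j=\cC_j-C_j^\star,\qquad\norm h_*=\norm{\Phi_1^Th}_1+w\norm{\Phi_2^Th}_1<\infty.
\]
We argue as in \cite[Prop.~2.1]{DK13}. For summable sequences $x,y$ and any index set $\cS$,
\[
\norm{x\pm y}_1\ge\norm x_1+\norm y_1-2\norm{1_\cS y}_1-2\norm{1_{\cS^c}x}_1.
\]
We apply this in both frames. Minimality and \eqref{eq:joint} give
\[
\norm h_*\le2\norm{1_{\cS_1}\Phi_1^Th}_1+2w\norm{1_{\cS_2}\Phi_2^Th}_1+2\delta_j\le\tfrac12\norm h_*+2\delta_j.
\]
Thus $\norm h_2\le\norm h_*\le4\delta_j$, and \eqref{eq:rapid} follows from Lemma \ref{lemm:tails}.

The function $F_j\star(P_j^\star-\cP_j)$ has spectrum in $|\xi|\le2^{j+1}$. By \eqref{eq:rapid}, the sum of these functions converges in every Sobolev space. Also $\cP-\sum_{j\ge3}F_j\star\cP_j$ is a tempered distribution with compact spectrum, and is therefore smooth. Hence $\tilde P-\cP\in C^\infty$. The same argument applies to $\tilde C-\cC$. Adding a smooth function does not change a wavefront set. \qed

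\subsection{Proof of Theorem \ref{theo:thresh}}

It suffices to prove \eqref{eq:rapid}. We show that each pass reduces the error by an amount comparable to the threshold, as in subgradient methods with geometrically decreasing steps \cite{Gof77}.

Let $H_\tau(y)=y^2/2$ for $|y|\le\tau$ and $H_\tau(y)=\tau|y|-\tau^2/2$ otherwise. This function is convex and $\tau$-Lipschitz, and its derivative is $\clip_\tau(y)=y-\soft_\tau(y)$. We use the elementary facts
\begin{gather}
\clip_\tau(y)^2\le2y\clip_\tau(y)-\clip_\tau(y)^2=2H_\tau(y),\label{eq:H1}\\
H_\tau(y+y')\le2H_\tau(y)+(y')^2,\label{eq:H2}\\
\tau u|y|\le H_\tau(y)+\tau^2u^2/2\qquad(0\le u\le1).\label{eq:H3}
\end{gather}
For real $x,y$ put $z=\soft_\tau(x+y)-x=y-\clip_\tau(x+y)$. By \eqref{eq:H1},
\[
z^2=y^2-2H_\tau(x+y)+2x\clip_\tau(x+y).
\]
Using this identity for the first bound, and $|z|\le|y|+\tau$ for the second, we get
\begin{equation}\label{eq:scalar}
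z^2\le y^2-2H_\tau(y)+\min\{4\tau|x|,\ 4\tau|y|+\tau^2\}.
\end{equation}

Consider pass $n$, with $\tau=\tau_n$. Its three successive errors are
\[
e=\cC_j-C^{(n-1)},\qquad g=P^{(n)}-\cP_j,\qquad e'=\cC_j-C^{(n)}.
\]
The functions being thresholded are $\cP_j+e$ and $\cC_j-g$. Set
\[
G_1(h)=\sum_\lambda H_\tau(\ip h{\psi_\lambda}),\qquad G_2(h)=\sum_\eta H_{w\tau}(\ip h{\gamma_\eta}),\qquad\Xi=\tau^2R^4+\tau\delta_j.
\]
We apply \eqref{eq:scalar} to each coefficient, using the first bound off the cluster and the second on it. Since $\Phi_i^T$ is an isometry and $\Phi_i$ is a contraction,
\begin{equation}\label{eq:twosteps}
\begin{aligned}
\norm g_2^2&\le\norm e_2^2-2G_1(e)+4\tau\norm{1_{\cS_1}\Phi_1^Te}_1+O(\Xi),\\
\norm{e'}_2^2&\le\norm g_2^2-2G_2(g)+4\tau w\norm{1_{\cS_2}\Phi_2^Tg}_1+O(\Xi).
\end{aligned}
\end{equation}
Combine \eqref{eq:joint} with \eqref{eq:H3}, applied to the numbers $28u_\lambda$ and $28v_\eta$. The two cluster terms in \eqref{eq:twosteps} then have sum at most
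\[
\tfrac17\big(G_1(e)+G_2(e)+G_1(g)+G_2(g)\big)+O(\Xi).
\]

Next, $e-g=\Phi_1\clip_\tau\Phi_1^T(\cP_j+e)$. On $\cS_1$ we bound the clipped coefficients by $\tau$. Off $\cS_1$ we use \eqref{eq:H1} and the Lipschitz bound. This gives
\begin{equation}\label{eq:eg}
\norm{e-g}_2^2\le2G_1(e)+O(\Xi).
\end{equation}
By \eqref{eq:H2} it follows that
\[
G_1(g)\le4G_1(e)+O(\Xi),\qquad G_2(e)\le2G_2(g)+2G_1(e)+O(\Xi).
\]
So the cluster terms are at most $G_1(e)+\frac37G_2(g)+O(\Xi)$. Adding the inequalities \eqref{eq:twosteps}, we find $\norm{e'}_2^2\le\norm e_2^2-G_1(e)+O(\Xi)$. Applying \eqref{eq:H3} with $u=\absip e{\psi_\lambda}/\norm e_2$ and summing gives $G_1(e)\ge\tau\norm e_2-\tau^2/2$. Hence $E_n=\norm{\cC_j-C^{(n)}}_2$ obeys
\[
E_n^2\le E_{n-1}^2-\tau_nE_{n-1}+K\tau_n(\tau_nR^4+\delta_j),
\]
with $K\ge1$ independent of $j$ and $n$.

We claim that $E_n\le B_n:=4K(\tau_nR^4+\delta_j)$ for all $n$, if $j$ is large. For $n=0$ this holds because $\norm{\cC_j}_2\le2^{j^2}=\tau_0$. Suppose that $E_{n-1}\le B_{n-1}$. Since $\tau_n\le B_{n-1}$, the convex function $x^2-\tau_nx$ takes its maximum over $[0,B_{n-1}]$ at the right endpoint. Therefore
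\[
E_n^2\le B_{n-1}^2-\tfrac34\tau_nB_{n-1}\le\big(B_{n-1}-\tfrac38\tau_n\big)^2.
\]
As $B_{n-1}-B_n=4KR^{-1}\tau_{n-1}\le\frac38\tau_n$ for large $j$, the claim follows.

By \eqref{eq:eg} and $2G_1(e)\le\norm e_2^2$, we also have $\norm{P^{(n)}-\cP_j}_2\lesssim B_{n-1}$. At the last pass $\tau_n\le2^{-j^2}$, so both errors are $O(R^{-\infty})$. \qed

\section{Sharpness of the Critical Dimensions}\label{sec:sharp}

\subsection{Proof of Theorem \ref{theo:sharp}\,(i)}

Take integers $q,L\ge2$ and put $M=qL$. Let $\mu_1$ be the distribution of $\sum_{l\ge1}qk_lM^{-l}$, where the $k_l$ are independent and uniform in $\{0,\dots,L-1\}$. Let $\cP=\mu=\mu_1\times\mu_1$, with support $E=E_1\times E_1$. This self-similar measure is Ahlfors regular of dimension
\[
d=\frac{2\log L}{\log M}<2.
\]
Every interval contains a gap of $E_1$ of comparable length. Every segment has a coordinate projection of comparable length, so $E$ is porous on lines.

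\smallskip
{\em The Fourier transform of $\mu$.} With $D(x)=L^{-1}\sum_{k=0}^{L-1}e^{-2\pi ikx}$ and $G(y)=|D(qy)|$, we have
\[
|\hat\mu_1(2\pi M^ny)|\le\prod_{l=0}^{n-1}G(M^ly).
\]
The usual bound for the Dirichlet kernel gives, for all $y$,
\[
\sum_{k=0}^{M-1}G\Big(\frac{y+k}M\Big)=q\sum_{k=0}^{L-1}\Big|D\Big(\frac{y+k}L\Big)\Big|\le K_0\,q\log L,
\]
with an absolute constant $K_0$. Hence $\int_0^1G(y)U(My)dy\le M^{-1}K_0q\log L\int_0^1U$ for every nonnegative $1$-periodic function $U$. Iterating $n$ times, we obtain
\begin{equation}\label{eq:wiener}
\int_{|\xi|\le T}|\hat\mu(\xi)|\,d\xi\lesssim T^\beta\quad(T\ge1),\qquad\beta=\frac{2\log(K_0q\log L)}{\log M}.
\end{equation}
Let $q,L\to\infty$ so that $d$ tends to a number in $(2-\sigma,\min\{s,2\})$. Then $\beta+d\to2$. We may thus fix $q$ and $L$ with $d<s$ and $\beta<\sigma$.

\smallskip
{\em The curvelet coefficients of $\cP_j$.} Choose $r=M^{-n}\asymp R^{-1/2}$. The measure $\mu$ is an average of translates of its image under $x\mapsto rx$. Let $\mu'$ be one of these translates. It is supported in a disc of radius $O(R^{-1/2})$, and $|\hat\mu'(\xi)|=|\hat\mu(r\xi)|$.

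Curvelets at distance more than $R^{\eps-1/2}$ from the disc contribute $O(R^{-\infty})$ to $\norm{\Phi_2^T(F_j\star\mu')}_1$. For each orientation there remain $O(R^{1/2+2\eps})$ curvelets. Each has a coefficient bounded by $O(R^{-3/4})$ times the integral of $|\hat\mu'|$ over its frequency support. The supports for different orientations have bounded overlap. By \eqref{eq:wiener} and convexity,
\[
w\norm{\Phi_2^T\cP_j}_1\lesssim wR^{-1/4+2\eps}\,r^{-2}(rR)^\beta\asymp R^{1-(\sigma-\beta)/2+2\eps}.
\]
Take $\eps$ small. Since $(0,\cP_j)$ is feasible, there is $0<c<2-d$ with
\begin{equation}\label{eq:cheap}
\norm{\Phi_1^TP_j^\star}_1\lesssim R^{1-c}.
\end{equation}

\smallskip
{\em Conclusion.} We have $\norm{F_j\star\psi_\lambda}_{L^1}\lesssim R^{-1}$ for all $\lambda$. So \eqref{eq:cheap} gives $\norm{F_j\star P_j^\star}_{L^1}\lesssim R^{-c}$, and $\tilde P\in L^1$. Up to a smooth function, $\tilde C=\mu-\tilde P$. The measure $\mu$ is singular and charges every open set meeting $E$. Hence $\tilde C$ is not smooth near any point of $E$.

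Since $E$ has Hausdorff dimension $d$, the energy $\int|\hat\mu(\xi)|^2|\xi|^{d+c/4-2}d\xi$ is infinite \cite[Ch.~2--3]{Mat15}. Thus $\norm{\cP_j}_2^2\ge R^{2-d-c/2}$ for infinitely many $j$. By Ahlfors regularity, $\norm{\Phi_1^T\cP_j}_\infty\lesssim R^{1-d}$. For these $j$, \eqref{eq:cheap} yields
\[
\absip{P_j^\star}{\cP_j}\lesssim R^{2-d-c}=o(\norm{\cP_j}_2^2).
\]
Pairing $\cP_j-P_j^\star$ with $\cP_j$ now gives \eqref{eq:fail}. \qed

\subsection{Proof of Theorem \ref{theo:sharp}\,(ii)}

We may assume $\sigma<t<1$. Let $j$ run over the large multiples of $3$, and define
\[
\hat g_j(\xi)=W(|\xi|/R)\,V(R^{(1-t)/2}\omega),\qquad\cC=\chi\sum_jg_j,
\]
where $\chi\in C_c^\infty$ equals $1$ near the origin.

We first check Definition \ref{def:curve}. Split $g_j$ into pieces $g_{j,\theta}$ by the multipliers $V^2(n_j(\omega-\theta)/\pi)$, where $\theta$ is a multiple of $\pi/n_j$. Only $O(R^{t/2})$ pieces are nonzero, and these have $|\theta|\lesssim R^{(t-1)/2}$. On the spectrum of $g_{j,\theta}$, the constant field $Z=e_\theta^\perp$ satisfies $|Z\cdot\xi|\lesssim R^{1/2}$. Also $\norm{g_{j,\theta}}_2\lesssim R^{3/4}$. So the functions $R\chi g_{j,\theta}$ satisfy the required bounds with $m=2$, and their coefficients $R^{-1}$ are summable over all $(j,\theta)$. Given $0<r<1$, the scales with $R^{-1/2}\ge r$ use $O(r^{-t})$ angles. All other angles lie in an arc of length $O(r^{1-t})$. Hence the directional dimension is at most $t$.

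By Lemma \ref{lemm:kernel}, $(1-\chi)\sum_jg_j$ is a Schwartz function. Thus $\cC_j$ equals $F_j\star g_j$ up to an error which is $O(R^{-\infty})$ in every Schwartz seminorm. Lemma \ref{lemm:kernel}, the bound $\norm{\hat\gamma_\eta}_{L^1}\lesssim R^{3/4}$ for $\eta\in\Delta_j^\pm$, and Plancherel's theorem give, respectively,
\[
\norm{\Phi_1^T\cC_j}_1\lesssim R,\qquad\norm{\Phi_2^T\cC_j}_\infty\lesssim R^{3/4},\qquad\norm{\cC_j}_2^2\asymp R^{(3+t)/2}.
\]
Since $(\cC_j,0)$ is feasible, $\norm{\Phi_2^TC_j^\star}_1\lesssim R/w$. Therefore
\[
\absip{C_j^\star}{\cC_j}\lesssim R^{(3+\sigma)/2}=o(\norm{\cC_j}_2^2).
\]
Pairing $P_j^\star=\cC_j-C_j^\star$ with $\cC_j$ gives \eqref{eq:fail}. \qed

\section{Proofs}

\subsection{Proof of Lemma \ref{lemm:tails}}\label{sec:prooftails}

Only coefficients of scales $j-1,j,j+1$ can be nonzero.

\subsubsection{The pointlike component}

Let $\lambda\in\Lambda_j^\pm$ and $d=\dist(b_\lambda,E)\ge1/R$. We have $\ip{\cP_j}{\psi_\lambda}=\ip\cP\varphi$ with $\varphi=F_j\star\psi_\lambda$. Since $\hat\varphi$ vanishes near the origin, for each $N$ we can write $\varphi=R^{-2N}(\partial_1^2+\partial_2^2)^N\varphi_N$ with $\norm{\varphi_N}_{L^1}\lesssim1$.

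Let $\chi$ be a dilate of a fixed cutoff, equal to $1$ on $B(b_\lambda,d/4)$ and supported in $B(b_\lambda,d/2)$. Integration by parts and Definition \ref{def:point} give
\[
\absip{\chi\cP}\varphi\lesssim_N(d^m+d^{-m})(Rd)^{-2N}.
\]
Since $\cP$ is tempered and $|b_\lambda|\lesssim1+d$, the rapid decay of $\varphi$ gives
\[
\absip\cP{(1-\chi)\varphi}\lesssim_N(R+d)^B(Rd)^{-2N},
\]
with $B$ independent of $N$. The sum of these bounds over all $\lambda\in\Lambda_j^\pm$ with $d>R^{\eps-1}$ is $O(R^{-\infty})$. The same argument with translates of $F_j$ in place of $\varphi$ shows that $\cP_j$ decays rapidly, so $\cP_j\in L^2$.

\subsubsection{The curvelike component}

The $\cC^i$ are bounded in $H^{-m}$ and have common compact support. Hence $\norm{\cC_j}_2\lesssim R^m$, and the curvelets with $|b_\eta|>R^\eps$ contribute $O(R^{-\infty})$. There remain $O(R^3)$ curvelets. It therefore suffices to show that $\ip{\cC^i}{F_j\star\gamma_\eta}=O(R^{-\infty})$, uniformly in $i$ and $\eta$, whenever
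\[
\vartheta:=|Z_i(b_\eta)\cdot e_\eta|>R^{\eps-1/2}.
\]

Write $Z=Z_i$ and $b=b_\eta$, and use the coordinates $x=b+R^{-1}y_1e_\eta+R^{-1/2}y_2e_\eta^\perp$. Call $\varphi$ a {\em molecule} if, as a function of $y$, it has uniformly bounded Schwartz seminorms and its spectrum lies in a fixed compact subset of $\{\zeta_1\ne0\}$. The function $R^{-3/4}F_j\star\gamma_\eta$ is a molecule.

In these coordinates $Z(b)\cdot\nabla=\pm R\vartheta\,(\partial_{y_1}+O(R^{-\eps})\partial_{y_2})$. Dividing by the symbol, we can write any molecule as
\[
\varphi=R^{-1/2-\eps}Z(b)\cdot\nabla\varphi_1
=R^{-1/2-\eps}\big[\divg(Z\varphi_1)-\divg((Z-Z(b))\varphi_1)\big],
\]
with a molecule $\varphi_1$. A Taylor polynomial of $Z-Z(b)$ at $b$ is $R^{-1/2}$ times a polynomial in $y$ with bounded coefficients. Multiplication by polynomials does not enlarge the spectrum, and a derivative in $x$ costs at most a factor $R$. Hence
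\begin{equation}\label{eq:molecule}
\varphi=R^{-\eps}\big[R^{-1/2}\divg(Z\varphi_1)+\varphi_2\big]+\varphi_3,
\end{equation}
where $\varphi_2$ is a molecule and $\varphi_3$ comes from the Taylor remainder. By taking the degree large, we can make $\varphi_3$ as small as any given power of $1/R$ in any given Sobolev norm.

Put $U_n=R^{-n/2}Z^n\cC^i$. By Definition \ref{def:curve}, $\absip{U_n}\varphi\lesssim R^m$ for every $n$ and every molecule. By \eqref{eq:molecule},
\[
\ip{U_n}\varphi=R^{-\eps}\big[-\ip{U_{n+1}}{\varphi_1}+\ip{U_n}{\varphi_2}\big]+\ip{U_n}{\varphi_3}.
\]
Induction on $k$ gives $\absip{U_n}\varphi\lesssim_{n,k}R^{m-k\eps}$ for all $n$ and $k$. The case $n=0$ is the desired estimate. \qed

\subsection{Proof of Lemma \ref{lemm:KT}}\label{sec:proofKT}

Let $\cT=\bigcup_p\cT(p)$. By pigeonholing there are $Y'\subseteq Y$ and $D$ such that $D\le|\cT(p)|<2D$ on $Y'$ and
\begin{equation}\label{eq:pigeon}
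\sum_{p\in Y}|\cT(p)|\lesssim D|Y'|\log M.
\end{equation}
Since $|Y'|\le AM^s$, the number $L=\lceil M^s/|Y'|\rceil$ satisfies $L|Y'|\asymp M^s$. Choose $k_1,\dots,k_L$ independently and uniformly from $\{0,\dots,M-1\}^2$.

Let $Q$ be a dyadic square of side $r\le2M$. The independent variables
\[
N_i=\frac{|(Y'+k_i)\cap Q|}{4Ar^s}
\]
take values in $[0,1]$, and their expectations have sum $O((r/M)^{2-s})=O(1)$. As $e^x\le1+2x$ on $[0,1]$, the expectation of $\exp(\sum_iN_i)$ is $O(1)$. So $\sum_iN_i>3\log M$ has probability $O(M^{-3})$. There are $O(M^2)$ dyadic squares in $[0,2M)^2$. We can therefore fix the translates so that, for all of these squares,
\[
\sum_i|(Y'+k_i)\cap Q|\lesssim r^s\log M.
\]
Let $Y''=\bigcup_i(Y'+k_i)$. The case $r=1$ gives $|Y''|\gtrsim M^s/\log M$. Hence
\[
|Y''\cap Q|\lesssim(\log M)^2(r/M)^s|Y''|.
\]

For each member of $Y''$ fix one representation $p+k_i$. The translate of a tube by $k_i$ is covered by $O(1)$ tubes with the same arc. For each $T\in\cT(p)$ select one of them which is incident to $p+k_i$. This selection is $O(1)$-to-one, so it produces an $(\alpha,O(M^{\eps_1}))$-spread set of size comparable to $D$. Altogether $O(L|\cT|)$ tubes are selected. With $\eps_1=\eps_0/2$, Theorem \ref{theo:RW} gives
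\[
L|\cT|\gtrsim M^{\min\{s,(s+\alpha)/2,1\}-\beta}D,
\]
that is,
\[
D|Y'|\lesssim M^{\max\{(s-\alpha)/2,\,s-1\}+\beta}|\cT|.
\]
For small $\beta$, this together with \eqref{eq:kappa} and \eqref{eq:pigeon} proves the lemma. \qed

\end{document}
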